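\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\ba{{\mathbf a}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\bF{{\mathbb F}}
\newcommand\cD{{\mathcal D}}
\newcommand\cJ{{\mathcal J}}
\newcommand\fp{{\mathfrak p}}
\newcommand\al{{\alpha}}
\newcommand\ep{{\epsilon}}
\newcommand\om{{\omega}}
\def\<{\langle}
\def\>{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title[Two-sided cells and parabolic subgroups]{Two-sided cells and parabolic subgroups for Hecke algebras with unequal parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a criterion for deducing Lusztig's conjectures P1--P15 for a weighted Coxeter group from the same conjectures for its proper parabolic subgroups. We use it to show that the conjectures are inherited when arbitrary Coxeter groups are completely joined by edges with label at least $5$. In particular, they hold for every Coxeter group of finite rank and every positive weight function $L$ such that $L(s)=L(t)$ whenever $st$ has order $2$ or $4$.
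\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
In this paper, we prove Lusztig's conjectures P1--P15 \cite[\S14.2]{Lu} for a class of Hecke algebras with unequal parameters whose Coxeter groups may contain any prescribed parabolic subgroup. The proof rests on a reduction to proper parabolic subgroups that makes sense for every Coxeter group. The reduction is Theorem \ref{t:criterion}.

Our starting point is \cite{Ci}, where Ciubotaru studies the conjecture of Gordon and Martino \cite{GM} on cuspidal two-sided cells and proposes to reach the other cells by a reduction to parabolic subgroups. He classifies one-$W$-type modules for all parameters, but compares them with cells only for equal parameters. For unequal parameters, the basic properties of the cells are themselves conjectural, since the Kazhdan--Lusztig basis loses its positivity. We apply the idea of a parabolic reduction to these properties.

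Let $(W,S)$ be a Coxeter system of finite rank, let $m_{st}\le\infty$ be the order of $st$, and let $L$ be a weight function with positive integer values on $S$.

\begin{definition}\label{d:adm}
A partition of $S$ into subsets, called blocks, is admissible if the following hold.
\begin{enumerate}
\item[(a)] For distinct blocks $A,B$, either $m_{st}=2$ for all $s\in A$, $t\in B$, or $m_{st}\ge4$ for all $s\in A$, $t\in B$. In the second case, the pairs $\{s,t\}$ are called bridges.
\item[(b)] If $\{r,s\}$ and $\{s,t\}$ are bridges and $m_{rt}=2$, then $m_{rs},m_{st}\ge5$.
\end{enumerate}
\end{definition}

There is no condition on the Coxeter graph inside a block.

\begin{theorem}[also Theorem \ref{t:main}]\label{t:intro}
Suppose that $S$ has an admissible partition, and that P1--P15 hold for $(W_J,L)$ whenever $J$ is contained in a block.
\begin{enumerate}
\item P1--P15 hold for $(W,L)$.
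\item Every two-sided cell of $W$ meets a standard parabolic subgroup that is a direct product of groups $W_A$, where each $A$ is a block or a bridge with finite label.
\end{enumerate}
\end{theorem}

For equal parameters, P1--P15 follow from \cite[Ch.~15]{Lu}, the positivity theorem of Elias and Williamson \cite{EW}, and the boundedness theorem of Chen and Hu \cite{CH}. Taking the level sets of $L$ as blocks, we obtain an unconditional result.

\begin{corollary}\label{c:intro}
P1--P15 hold for $(W,L)$ if $L(s)=L(t)$ whenever $m_{st}\in\{2,4\}$.
\end{corollary}

For unequal parameters, the cases in the literature include the quasisplit case \cite[Ch.~16]{Lu}, the finite dihedral groups and $F_4$ \cite{Ge2}, the affine groups $\widetilde G_2$ and $\widetilde C_2$ \cite{GP1,GP2}, the hyperbolic groups of rank three \cite{GX}, and the groups with complete Coxeter graph \cite{Xi}. Each of these can serve as a block. The closest earlier result is Xie's theorem for complete graphs. It is the special case of Theorem \ref{t:intro} in which no two generators commute and the blocks are the level sets of $L$. Theorem \ref{t:intro} applies, for example, to copies of $E_{10}$, $H_4$ and $F_4$ with arbitrary weights, completely joined by edges with label $6$.

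As in \cite{Xi}, we argue by descending induction on the $\ba$-function, in quotients of the Hecke algebra. Two observations take the place of positivity and of explicit multiplication formulas. The first is that each quotient has an invariant form for which the Kazhdan--Lusztig basis is almost orthonormal. It is therefore enough to estimate the products $T_wT_{w^{-1}}$. The second is that the ideal generated by the relevant cells of the proper parabolic subgroups is spanned by combinations of Kazhdan--Lusztig elements with constant coefficients. The estimate is made at a minimal element, a device that also appears in Hu and Xue's proof of the sharp bound for the $\ba$-function \cite{HX}. Definition \ref{d:adm} is related to Juh\'asz's notion of relatively extra-large Artin groups \cite{Ju}.

We do not prove P1--P15 in general, and we obtain no new case of the conjecture of \cite{GM}. Remark \ref{r:limits} explains where the argument stops.

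\section{Hecke algebras and Lusztig's conjectures}\label{sec:2}
This section fixes the notation, which follows \cite{Lu}, and records some consequences of the conjectures.

\subsection{The Hecke algebra}
For $J\subset S$, let $W^J$ be the set of minimal representatives of $W/W_J$. Let $J^\perp$ be the set of generators outside $J$ that commute with all of $J$. Define $w_J,{}_Jw\in W_J$ by $w\in W^Jw_J$ and $w\in{}_Jw\,(W^J)^{-1}$. We call $x$ a prefix of $w$ if $\ell(w)=\ell(x)+\ell(x^{-1}w)$.

Let $\bF=\bR(v)$, with its usual degree function. The Hecke algebra $H$ over $\bF$ has basis $\{T_w\}$, with $T_s^2=(v^{L(s)}-v^{-L(s)})T_s+1$. Set $T_w^*=T_{w^{-1}}$ and $\tau(T_w)=\delta_{w,1}$, so that $\tau(T_xT_y^*)=\delta_{x,y}$. The Kazhdan--Lusztig elements $c_w=\sum_{y\le w}p_{y,w}T_y$ are bar-invariant, with $p_{w,w}=1$ and $p_{y,w}\in v^{-1}\bZ[v^{-1}]$ for $y<w$. Write
\[
c_xc_y=\sum_z h_{x,y,z}c_z,\qquad \ba(z)=\max_{x,y}\deg h_{x,y,z}.
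\]
The function $\ba$ is bounded on every weighted Coxeter group of finite rank \cite{CH,HX}. Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{\ba(z)}$ in $h_{x,y,z}$. Let $n_zv^{-\Delta(z)}$ be the leading term of $p_{1,z}$, and put $\cD=\{z:\ba(z)=\Delta(z)\}$. We write $H_J$ and $\ba_J$ for the Hecke algebra and the $\ba$-function of $W_J$.

\subsection{The conjectures}
Below, $d$ denotes an element of $\cD$.
\begin{enumerate}
\item[P1.] $\ba(z)\le\Delta(z)$.
\item[P2.] If $\gamma_{x,y,d}\ne0$, then $x=y^{-1}$.
\item[P3.] For each $y$, there is a unique $d$ with $\gamma_{y^{-1},y,d}\ne0$.
\item[P4.] If $z'\le_{LR}z$, then $\ba(z')\ge\ba(z)$.
\item[P5.] If $\gamma_{y^{-1},y,d}\ne0$, then $\gamma_{y^{-1},y,d}=n_d=\pm1$.
\item[P6.] $d^2=1$.
\item[P7.] $\gamma_{x,y,z}=\gamma_{y,z,x}$.
\item[P8.] If $\gamma_{x,y,z}\ne0$, then $x\sim_Ly^{-1}$, $y\sim_Lz^{-1}$ and $z\sim_Lx^{-1}$.
\item[P9.] If $z'\le_Lz$ and $\ba(z')=\ba(z)$, then $z'\sim_Lz$.
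\item[P10.] The same holds for $\le_R$ and $\sim_R$.
\item[P11.] The same holds for $\le_{LR}$ and $\sim_{LR}$.
\item[P12.] $\ba_J$ is the restriction of $\ba$, for all $J\subset S$.
\item[P13.] Each left cell $\Gamma$ contains a unique $d$, and $\gamma_{x^{-1},x,d}\ne0$ for $x\in\Gamma$.
\item[P14.] $z\sim_{LR}z^{-1}$.
\item[P15.] If $\ba(w)=\ba(y)$ and $v'$ is a second variable, then
\[
\sum_{z}h_{w,x',z}(v')h_{x,z,y}(v)=\sum_{z}h_{x,w,z}(v)h_{z,x',y}(v').
\]
\end{enumerate}

When they hold, $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$ defines the asymptotic ring \cite[Ch.~18]{Lu}. The elements $\ep_d=n_dt_d$ are orthogonal idempotents, and $\ep_dt_x=t_x$ if $d\sim_Rx$. We call $u$ \emph{isometric} if $t_ut_{u^{-1}}=\ep_d$ for some $d$. In that case, $t_x$ is a right multiple of $t_u$ for every $x\sim_Ru$.

\subsection{Leading terms}
Suppose that P1--P15 hold for $W_J$ and its standard parabolic subgroups. For $h,h'\in H_J$, write $h\equiv h'$ if the coefficient of each $c_z$ in $h-h'$ has degree less than $\ba_J(z)$. By P12, this relation is compatible with the inclusions $H_K\subset H_J$. Let $E_K:H_J\to H_K$ be the projection that kills $T_y$ for $y\notin W_K$. For $u\in W_J$, set
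\[
g_u=v^{\ba_J(u)}\sum_{z\in W_J}\gamma_{u,u^{-1},z^{-1}}c_z,
\]
where $\gamma$ is computed in $W_J$.

\begin{lemma}\label{l:leading}
\begin{enumerate}
\item We have $T_uT_{u'}\equiv\sum_zv^{\ba_J(z)}\gamma_{u,u',z^{-1}}c_z$. In particular, $T_uT_u^*\equiv g_u$.
\item Let $\phi:H_J\to\bF$ be linear, with $\deg\phi(T_uT_{u'})\le k$ for all $u,u'$. If $h\equiv0$, then $\deg\phi(h)<k$.
\item $E_K$ preserves $\equiv$, and $E_K(g_u)\equiv T_\lambda T_\lambda^*$ for $\lambda={}_Ku$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients of $T_u-c_u$ in the Kazhdan--Lusztig basis have negative degree. Together with P4 and P8, this gives (1).

For (2), let $M=\sup_u(\deg\phi(c_u)+\ba_J(u))$. We have $M<\infty$, because $\ba_J$ is bounded. If $d\sim_Lu$, then $T_uT_d\equiv\pm v^{\ba_J(u)}c_u$. Hence $M\le\max(k,M-1)$, and so $M\le k$.

For (3), write $u=\lambda z$ and $u'=\lambda'z'$, with $\lambda={}_Ku$ and $\lambda'={}_Ku'$. Then $E_K(T_uT_{u'}^*)=\delta_{z,z'}T_\lambda T_{\lambda'}^*$. It remains to apply (2) to the coefficient of $c_y$ in $E_K(h)$, with $k=\ba_K(y)$.
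\end{proof}

\subsection{Dihedral groups}
Let $D=\{s,t\}$, with $4\le m_{st}<\infty$ and $L(s)\le L(t)$. The conjectures hold for $W_D$ \cite{Ge2}. Its cells and its $\ba$-function are given in \cite[\S8.7, \S13.11]{Lu}.

The longest element $w_0$ forms a cell, which affords the character $\chi(T_y)=v^{L(y)}$. If $L(s)<L(t)$, then $w_0s$ also forms a cell, with $\chi(T_s)=-v^{-L(s)}$ and $\chi(T_t)=v^{L(t)}$. We call these one or two elements \emph{extremal}. For an extremal element $u$, the function $y\mapsto\deg\chi(T_y)$ attains its maximum only at $u$, and the maximum is $\ba_D(u)$.

\begin{lemma}\label{l:dihedral}
\begin{enumerate}
\item The shortest element of each right cell of $W_D$ is isometric. It is extremal or has length at most $2$.
\item If $u$ is extremal, then $\sum_y\chi(T_y)T_y\equiv\pm T_uT_u^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
The shortest elements are $1,s,t$, the extremal elements, and, if $L(s)<L(t)$, the element $st$. All but the last lie in $\cD$, and for the last we have $c_{st}c_{ts}=(v^{L(t)}+v^{-L(t)})c_{sts}$.

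The sum in (2) spans the $\chi$-isotypic ideal, so it is a combination of $c_u$ and $c_{w_0}$. Comparing the coefficients of $T_u$ and $T_{w_0}$ shows that it is congruent to $\pm v^{\ba_D(u)}c_u=\pm g_u$.
\end{proof}

\section{Reduction to parabolic subgroups}\label{sec:3}
In this section, $(W,L)$ is any weighted Coxeter group such that P1--P15 hold for $W_J$, for all $J\subsetneq S$. The letter $J$ always denotes a proper subset of $S$.

\subsection{The quotient algebra}
Fix an integer $n\ge0$ and assume the following hypothesis, which is vacuous for large $n$.

\begin{enumerate}
\item[$(\mathrm H_n)$] The $c_z$ with $\ba(z)>n$ span a two-sided ideal $I$. For such $z$, P1 holds, and $\gamma_{x,y,z}\ne0$ implies $\ba(x)=\ba(y)=\ba(z)$. For $u\in W_J$, we have $\ba(u)>n$ if and only if $\ba_J(u)>n$.
\end{enumerate}

Let $Q=H/I$. We keep the notation $T_w,c_w$ for the images in $Q$. For $h\in Q$, let $|h|$ be the largest degree of its coefficients in the basis $\{c_w:\ba(w)\le n\}$. Then
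\[
|hh'|\le|h|+|h'|+n,\qquad |T_w-c_w|<0.
\]
Let $V$ be the real span of this basis, with the inner product $\<~,~\>$ for which the basis is orthonormal. Put $Y=\{w:\ba(w)=n\}$. For $w\in Y$, we also write $t_w$ for $c_w\in V$. Let $\cJ$ be the real span of these elements.

For $x,y\in V$, let $x\circ y\in\cJ$ be the coefficient of $v^n$ in $xy$. Thus $c_x\circ c_y=\sum_{z\in Y}\gamma_{x,y,z^{-1}}t_z$. This product is associative, and we extend it $\bF$-bilinearly to $Q$.

Define a linear form on $Q$ by $\tau_Q(c_w)=p_{1,w}$ for $\ba(w)\le n$, and set $[h,h']=\tau_Q(hh'^*)$. Although $\tau_Q$ need not be a trace, this form is symmetric and satisfies $[hg,h']=[h,h'g^*]$. Moreover, $(\mathrm H_n)$ gives, for basis elements of $Q$,
\begin{equation}\label{e:orth}
[c_x,c_y]=\tau(c_xc_y^*)-\sum_{\ba(z)>n}h_{x,y^{-1},z}\,p_{1,z}\in\delta_{x,y}+v^{-1}\bZ[v^{-1}].
\end{equation}

\begin{lemma}\label{l:adjoint}
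\begin{enumerate}
\item For $x,y,z\in V$, we have $\<x\circ y,z\>=\<x,z\circ y^*\>=\<y,x^*\circ z\>$.
\item If $z\in Y$ and $\gamma_{x,y,z}\ne0$, then $x,y\in Y$ and $\gamma_{x,y,z}=\gamma_{y,z,x}$.
\item If $w\in Y$, then $t_w^*\circ t_w\ne0$.
\item If $u\in W_J$, then $\ba(u)=n$ if and only if $\ba_J(u)=n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{e:orth}), the first equality in (1) is the coefficient of $v^n$ in $[xy,z]=[x,zy^*]$. The second follows by applying $*$. Hence $\<c_x\circ c_y,c_z^*\>$ is cyclically symmetric, which gives (2).

By (2), for $w\in Y$ there is a $y$ with $t_w\circ t_y\ne0$. Then $\<t_y,t_w^*\circ t_w\circ t_y\>>0$, which proves (3).

If $u\in Y\cap W_J$, then (3) gives $z\in Y\cap W_J$ with $\deg h_{u^{-1},u,z}=n$. So $\ba_J(u)=\ba_J(z)=n$, by P4 and P8 for $W_J$. The converse follows from $\ba_J\le\ba$ and $(\mathrm H_n)$.
\end{proof}

\subsection{The parabolic ideal}
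Let $\Lambda_J\subset Q$ be the $\bF$-span of the $t_u$ with $u\in Y\cap W_J$, and define
\[
\fp=\sum_{J\subsetneq S}Q\Lambda_JQ.
\]
We use the induction of cells \cite{Ge1} in the following form. For any $k$, the elements $T_xc_u$ with $x\in W^J$, $u\in W_J$ and $\ba_J(u)\ge k$ have the same $\bZ[v^{\pm1}]$-span in $H$ as the corresponding $c_{xu}$. Indeed, their span is bar-stable by P4, and $T_xc_u\in T_{xu}+\sum_{y<xu}v^{-1}\bZ[v^{-1}]T_y$. So the usual construction of $c_{xu}$ takes place inside it.

In particular, $Q\Lambda_J$ is spanned by the $c_{xu}$ with $\ba_J(u)=n$, and $c_{xu}=0$ in $Q$ if $\ba_J(u)>n$.

\begin{proposition}\label{p:ideal}
\begin{enumerate}
\item $\fp$ is spanned by $\fp\cap\cJ$, and it is a two-sided ideal for $\circ$.
\item For $\xi\in\fp$ and $\eta,h\in Q$, we have $h(\xi\circ\eta)=(h\xi)\circ\eta$ and $(\eta\circ\xi)h=\eta\circ(\xi h)$.
\item For $\xi\in\fp\cap\cJ$, we have $\deg\tau_Q(\xi)\le-n$. If $\theta(\xi)$ denotes the coefficient of $v^{-n}$, then $\theta(\xi\circ\eta)=\<\xi,\eta^*\>$ for all $\eta\in V$.
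\item For $x\in W^J$ and $u,y\in Y\cap W_J$, we have $c_{xu}\circ t_y=\sum_{z\in Y\cap W_J}\gamma_{u,y,z^{-1}}c_{xz}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $J$ and write $\Lambda=\Lambda_J$. The main point is the identity
\begin{equation}\label{e:fusion}
(hx)\circ(yh')=h(x\circ y)h',\qquad x,y\in\Lambda,\quad h,h'\in Q.
\end{equation}
When $h,h'$ come from $H_J$, it follows by taking the coefficient of $v'^n$, respectively $v^n$, in P15 for $W_J$.

We first construct approximate identities. Given finitely many $x_i\in\Lambda$, there is a finite sum $\ep$ of idempotents $\ep_d\in\Lambda$ with $x_i\circ\ep=x_i$. Then $|x_i(1-v^{-n}\ep)|\le|x_i|-1$. Repeat this with the elements $x_i(1-v^{-n}\ep)$, and write the product of the successive factors as $1-e$. For any $M$, we obtain $e\in\Lambda$ with $|e|\le-n$ and $|x_ie-x_i|<-M$. Similarly, given finitely many $y_j\in\Lambda$, there is $e'\in\Lambda$ with $|e'|\le-n$ and $|e'y_j-y_j|<-M$.

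Now let $x=\sum h_ix_i\in Q\Lambda$ and $y=\sum y_jh'_j\in\Lambda Q$, and put $f=\sum h_i(x_i\circ y_j)h'_j$. The known case of (\ref{e:fusion}) gives $x_i(e\circ e')y_j=(x_ie)\circ(e'y_j)$. Therefore
\begin{equation}\label{e:limit}
f=\lim_{M\to\infty}x(e\circ e')y,
\end{equation}
where the limit is taken with respect to $|\cdot|$. The same $e,e'$ can be used for two different expressions of $x$ and $y$. So $f$ depends only on $x$ and $y$, and it does so bilinearly.

To prove that $f=x\circ y$, we may thus assume that $x$ and $y$ are Kazhdan--Lusztig elements. They have expressions with coefficients in $\bZ[v^{\pm1}]$, so the coefficients of $f$ are Laurent polynomials. The bar involution carries these expressions to other expressions of $x$ and $y$, so $f$ is bar-invariant. Let $e_0,e_0'\in V$ be the coefficients of $v^{-n}$ in $e,e'$. For large $M$, we have $x\circ e_0=x$ and $e_0'\circ y=y$. Since $|e\circ e'|\le-2n$, formula (\ref{e:limit}) shows that $|f|\le0$ and that the constant term of $f$ is $x\circ e_0\circ e_0'\circ y=x\circ y$. A bar-invariant Laurent polynomial of degree at most $0$ is constant. This proves (\ref{e:fusion}).

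Since $\Lambda=\Lambda\circ\Lambda$, it follows that $Q\Lambda Q$ is spanned by the products $x\circ y$ of Kazhdan--Lusztig elements $x\in Q\Lambda$ and $y\in\Lambda Q$. The right ideal $\Lambda Q$ is spanned by Kazhdan--Lusztig elements, so it is also a right ideal for $\circ$. The analogous statement holds for $Q\Lambda$. This gives (1). For (2), identity (\ref{e:fusion}) yields
\[
h(x\circ y\circ\eta)=(hx)\circ(y\circ\eta)=(h(x\circ y))\circ\eta,
\]
and the other formula follows by applying $*$.

For (3), formula (\ref{e:limit}) gives $\tau_Q(x\circ y)=\lim\,[x(e\circ e'),y^*]$. By (\ref{e:orth}), this has degree at most $-n$, and $\theta(x\circ y)=\<x\circ e_0',y^*\>=\<x,y^*\>$. Replacing $y$ by $y\circ\eta$ and using Lemma \ref{l:adjoint}(1), we get $\theta(x\circ y\circ\eta)=\<x\circ y,\eta^*\>$.

Finally, (4) is the constant term of $(T_xc_u)\circ t_y=T_x(t_u\circ t_y)$.
\end{proof}

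Part (1) and the discussion before the proposition show that
\begin{equation}\label{e:suffix}
\ba_J(w_J)\ge n\ \Rightarrow\ \ba(w)\ge n,\qquad \ba_J(w_J)>n\ \Rightarrow\ \ba(w)>n.
\end{equation}

\subsection{Criterion}
\begin{definition}
A parabolic idempotent is an element $\ep=\pm t_z\in\fp$, with $z\in Y$, such that $\ep=\ep^*=\ep\circ\ep$. It fixes $w\in Y$ if $\ep\circ t_w=t_w$.
\end{definition}

\begin{lemma}\label{l:unit}
Let $\ep$ be a parabolic idempotent and let $w\in Y$. If $\ep$ does not fix $w$, then $\ep\circ t_w=0$. If $\ep$ fixes $w$, then $t_w\in\fp$, and every $y$ such that $c_y$ occurs in an element of $t_wQ$ lies in $Y$ and is fixed by $\ep$.
\end{lemma}

\begin{proof}
The matrix $P$ of $\eta\mapsto\ep\circ\eta$ is integral, symmetric and idempotent. So $P_{ww}=\sum_yP_{yw}^2$, and $P$ is diagonal with entries $0$ and $1$. The second claim follows from Proposition \ref{p:ideal}(1),(2).
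\end{proof}

\begin{theorem}\label{t:criterion}
Assume that P1--P15 hold for all proper standard parabolic subgroups of $W$. Suppose that, for each $n\ge0$ for which $(\mathrm H_n)$ holds, every element of $Y$ is fixed by a parabolic idempotent. Then P1--P15 hold for $W$.
\end{theorem}

\begin{proof}
Assume $(\mathrm H_n)$. By Lemma \ref{l:unit} and Proposition \ref{p:ideal}(1), the span of $\cJ$ is the ideal $\fp$. Proposition \ref{p:ideal}(3) gives P1 on $Y$. With Lemma \ref{l:adjoint}(2),(4), this proves $(\mathrm H_{n-1})$. By descending induction, the hypothesis holds for all $n$, and we obtain P1, P4, P7 and P12. The remaining properties may now be checked for one $n$ at a time.

Distinct parabolic idempotents are orthogonal, because $\ep\circ\ep'$ lies in both $\{0,\ep\}$ and $\{0,\ep'\}$. So each $w\in Y$ is fixed by exactly one of them, which we write as $\pm t_{d(w)}$. If $\ep=\pm t_z$ is a parabolic idempotent, then $\theta(\ep)=\<\ep,\ep\>=1$. Hence $z\in\cD$ and $\ep=n_zt_z$. Conversely, if $\ep$ fixes $d\in\cD\cap Y$, then $0\ne\theta(t_d)=\theta(\ep\circ t_d)=\<\ep,t_d^*\>$. Thus the parabolic idempotents are exactly the elements $\ep_d=n_dt_d$ with $d\in\cD\cap Y$.

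This gives P6. It also gives P2, P3 and P5, since $\gamma_{x,y,d}=\<t_d\circ t_x,t_y^*\>$.

Both $h_{d(w),w,w}$ and $h_{w,w^{-1},d(w)}$ are nonzero, so $w\sim_Rd(w)$. If $w'\le_Rw$ and both lie in $Y$, then P4 and Lemma \ref{l:unit} give $d(w')=d(w)$. So the right cells in $Y$ are the fibers of $w\mapsto d(w)$. This proves P10 and, after inversion, P9 and P13. Property P11 follows from P4, P9 and P10. Property P14 follows from $w\sim_Rd(w)\sim_Lw^{-1}$. If $\gamma_{x,y,z}\ne0$, then $d(z^{-1})=d(x)$, which gives P8 by P7.

For P15, let $\Gamma\subset Y$ be the left cell of $w$, and let $d\in\Gamma\cap\cD$. Write $\ep_dc_{x'}=\sum_iv^i\eta_i$ in $Q$, with $\eta_i\in V$. For $z\in\Gamma$, Proposition \ref{p:ideal}(2) gives
\[
t_zc_{x'}=(t_z\circ\ep_d)c_{x'}=\sum_iv^i\,t_z\circ\eta_i.
\]
The span of the $t_z$ with $z\in\Gamma$ is stable under left multiplication by $c_x$, by P9. This operator commutes with each map $\xi\mapsto\xi\circ\eta_i$ on $\fp$. It therefore commutes with $\xi\mapsto\sum_iv'^i\,\xi\circ\eta_i$. By P4, only elements $z\in Y$ contribute to the sums in P15, so P15 follows.
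\end{proof}

\section{Reduced products}\label{sec:4}
From now on, $S$ has an admissible partition. Let $x\in W^J$. We say that $y\in W_J$ is \emph{straight} for $x$ if $\ell(xyx^{-1})=2\ell(x)+\ell(y)$. In this section, we show that few elements fail to be straight when $J=A\cup A^\perp$ and $A$ is a block or a bridge. In both cases, $A^\perp$ is a union of blocks.

\subsection{Elementary roots}
Let $\Phi$ be the root system, with $(\al_s,\al_t)=-\cos(\pi/m_{st})$. Put $\kappa_{st}=2\cos(\pi/m_{st})$. Write $\beta_s$ for the coefficient of $\al_s$ in $\beta$, and let $N(x)=\{\beta>0:x\beta<0\}$. We use the following standard facts; see \cite{BH} and \cite[Ch.~4]{BB}.

\begin{enumerate}
\item[(R1)] A positive root has connected support, and its nonzero coefficients are at least $1$. If $\beta,\beta'\in N(x)$, then $(\beta,\beta')>-1$.
\item[(R2)] $\ell(xz^{-1})=\ell(x)+\ell(z)$ if and only if $N(x)\cap N(z)=\emptyset$.
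\item[(R3)] Say that $\beta$ dominates $\beta'$ if $w\beta<0$ implies $w\beta'<0$. This is a partial order on the positive roots, whose minimal elements are called \emph{elementary}. Every elementary root is obtained from a simple root by steps $\beta\mapsto s\beta$ with $-1<(\beta,\al_s)<0$. The positive roots of a finite $W_J$ are elementary.
\item[(R4)] If $\beta>0$ and $\beta\notin\Phi_K$, then $W_K\beta$ contains a unique root $\gamma$ with $(\gamma,\al_j)\le0$ for all $j\in K$. We call $\gamma$ \emph{$K$-low}. Its stabilizer in $W_K$ is generated by the $j$ with $(\gamma,\al_j)=0$, and $\beta-\gamma$ is a nonnegative combination of the $\al_j$, $j\in K$. In particular, if $x\in W^K$ and $\beta\in N(x)$, then $\gamma\in N(x)$.
\end{enumerate}

A nonempty set $N(x)\cap N(z)$ always contains an elementary root. A \emph{star} with center $s$ is a root $\al_s+\sum_{j\in X}\kappa_{js}\al_j$, where $X$ consists of at least two pairwise commuting generators, and each $\{j,s\}$ is a bridge with finite label. We call the elements of $X$ leaves. A star $\gamma$ satisfies $(\gamma,\al_s)\le-1$, and $(\gamma,\al_j)>0$ for $j\in X$.

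\begin{lemma}\label{l:list}
An elementary root is supported in a block, or is supported in a bridge with finite label, or is a star.
\end{lemma}

\begin{proof}
We check that this list is stable under the steps $\beta\mapsto j\beta$ of (R3). Suppose that $\beta$ is supported in a block that does not contain $j$. Each element of the support contributes at most $-1/\sqrt2$ to $(\beta,\al_j)$. So $\beta$ is simple, and $j\beta$ is supported in a bridge with finite label.

Now let $\beta$ be a star or a nonsimple root of a bridge. If $j$ is in the support, then $\beta$ is not a star, and $j\beta$ is supported in the same bridge. So assume that $j$ is not in the support. If $j$ is adjacent to a generator $i$ with $\beta_i\ge\sqrt2$, then $(\beta,\al_j)\le-1$. This is clear when $\{i,j\}$ is a bridge. Otherwise, $i$ contributes at most $-1/\sqrt2$, and $j$ forms a bridge with another element of the support.

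Hence $j$ is adjacent, within the support, only to a generator $s$ with $\beta_s<\sqrt2$. Then $\beta=\al_s+\sum_{i\in X}\kappa_{is}\al_i$ with $X\ne\emptyset$. Since $j$ commutes with $X$, it is not in the block of $s$. So $j\beta$ is a star.
\end{proof}

\begin{lemma}\label{l:screen}
Let $e=\{r,s\}$ be a bridge with $5\le m_{rs}<\infty$. Suppose that $N(z)$ contains all nonsimple positive roots of $\Phi_e$. Then every elementary root in $N(z)$ is supported in $e$ or in $e^\perp$.
\end{lemma}

\begin{proof}
Let $\gamma$ be any other elementary root. By (R1), it suffices to find a nonsimple positive root $\beta\in\Phi_e$ with $(\gamma,\beta)\le-1$. Put $\kappa=\kappa_{rs}\ge(1+\sqrt5)/2$, so that $r\al_s=\al_s+\kappa\al_r$. We interchange $r$ and $s$ when convenient.

If the support of $\gamma$ misses $e$, it contains a generator that forms a bridge with $r$, say. Then $(\gamma,r\al_s)\le-\kappa/\sqrt2<-1$.

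Suppose that the support contains $s$ but not $r$. Since $s\gamma>0$, we have $(\gamma,\al_s)\le\gamma_s/2$. Hence
\begin{equation}\label{e:screen}
(\gamma,r\al_s)\le(1-\kappa^2)\gamma_s/2\le-\tfrac45\gamma_s.
\end{equation}
This suffices if $\gamma_s\ge\sqrt2$. If $\gamma$ is supported in a block, another element of its support forms a bridge with $r$, which lowers the bound by $\kappa/\sqrt2$. In the remaining case, $\gamma_s=1$ and $(\gamma,\al_s)\le0$, so $(\gamma,r\al_s)\le-\kappa^2/2<-1$.

If the support contains $e$, then $\gamma$ is a star, say with center $s$ and leaves $r,j,\dots$. We have $m_{js}\ge5$ by Definition \ref{d:adm}(b). The root $sr\gamma$ does not involve $\al_r$, and its coefficient of $\al_s$ is at least $\kappa_{js}^2-1>\sqrt2$. Inequality (\ref{e:screen}) applies to it and gives $(\gamma,rsr\al_s)<-1$. The root $rsr\al_s$ is positive and nonsimple, since $m_{rs}\ge5$.
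\end{proof}

\begin{lemma}\label{l:pair}
Let $K=A^\perp$ and $J=A\cup K$. Let $x\in W^J$, $y\in W_A$ and $k\in W_K$. If $yk$ is not straight for $x$, there is a root $\beta$ such that $\beta,yk\beta\in N(x)$ and all roots in $N(x)\cap W_J\beta$ are elementary. If $\gamma$ is the $K$-low root in $W_K\beta$, then $\gamma,y\gamma\in N(x)$.
\end{lemma}

\begin{proof}
Since $N(x)$ misses $\Phi_J$, (R2) gives a root $\beta$ with $\beta,yk\beta\in N(x)$. Choose it minimal for dominance. A root dominated by an element of $N(x)$ lies in $N(x)$, and $W_J$ preserves dominance among the positive roots outside $\Phi_J$. So $\beta$ is elementary, and so is every root in $N(x)\cap W_J\beta$. The last claim follows from (R4), because $y\gamma$ is $K$-low.
\end{proof}

\subsection{Blocks}
\begin{proposition}\label{p:block}
In the setting of Lemma \ref{l:pair}, let $A$ be a block. Suppose that $y\ne1$ and that $yk$ is not straight. Then $y=t$ is a generator, and there is a bridge $D=\{s,t\}$ with finite label such that $\ell(x_D)\ge2$ and $k\in W_{D^\perp}$.
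\end{proposition}

\begin{proof}
Let $\gamma\in N(x)$ be elementary and $K$-low. Its support contains a generator outside $J$. So $(\gamma,\al_t)<0$ for every $t\in A$ outside the support.

The root $\gamma$ is not a star with a leaf in $A$. Indeed, all leaves would then lie in $A\cup K$, hence in $A$, because $\gamma$ is $K$-low. The simple root of the center would lie in $N(x)$ by (R4), contrary to (R1). By Lemma \ref{l:list}, there remain two possibilities. Either $(\gamma,\al_t)<0$ for all $t\in A$, or $\gamma$ is supported in a bridge $\{s,t\}$ with finite label and $t\in A$. In the second case, one of $\gamma,t\gamma$ is $A$-low, with stabilizer contained in $\{1,t\}$.

Apply this to the roots $\gamma$ and $y\gamma$ of Lemma \ref{l:pair}. Either $y=t$ and both roots are supported in such a bridge $D=\{s,t\}$, or the two roots are $t\al_s$ and $t'\al_s$, for distinct $t,t'\in A$. The latter contradicts (R1), since $(t\al_s,t'\al_s)\le1-\kappa_{st}^2/2-\kappa_{st'}^2/2\le-1$. The roots $\gamma,t\gamma\in N(x_D)$ are not both simple, so $\ell(x_D)\ge2$.

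Suppose that $k'\in W_K$ moves $\al_s$. Then $k'\al_s-\al_s$ is a nonnegative combination of the $\al_j$, $j\in K$, with coefficient at least $\sqrt2$ at some $j$ that forms a bridge with $s$. Hence
\[
(k'\gamma,t\gamma)=(k't\gamma,\gamma)\le(\gamma,t\gamma)-\gamma_s^2\le-1,
\]
because either $\gamma_s\ge\sqrt2$, or $\{\gamma,t\gamma\}=\{\al_s,t\al_s\}$. By (R1), the roots of Lemma \ref{l:pair} must be $\beta=\gamma$ and $tk\beta=t\gamma$. So $k$ fixes $\al_s$, and $k\in W_{D^\perp}$ by (R4).
\end{proof}

\subsection{Bridges}
\begin{proposition}\label{p:bridge}
Let $D=\{s,t\}$ be a bridge with finite label, let $K=D^\perp$, and let $x\in W^{D\cup K}$. Suppose that some element $yk$, with $y\in W_D$, $\ell(y)\ge2$ and $k\in W_K$, is not straight. Then, after possibly interchanging $s$ and $t$, there is a bridge $e=\{r,s\}$ with finite label and $m_{rt}=2$, with the following properties.
\begin{enumerate}
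\item $(xs)_e$ is the longest element of $W_e$.
\item For every such element $yk$, we have $y\in\{st,ts,sts\}$ and $k\in W_{K\cap e^\perp}$. Moreover, for some $z_1,z_2\in W$,
\[
T_xT_{yk}T_x^*=(v^{L(r)}-v^{-L(r)})T_{z_1}+T_{z_2}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Take $\gamma$ and $y\gamma$ from Lemma \ref{l:pair}, and let $\eta$ be the $D$-low root in their $W_D$-orbit. We first claim that both lie in $\{\eta,s\eta,t\eta\}$. This is clear for a root whose support does not contain $D$. Any other root under consideration is a star, say with center $t$ and leaf $s$, and its image under $s$ is $D$-low.

The root $\eta$ is elementary, and it is not fixed by both $s$ and $t$. Otherwise, it could not be a star with a leaf in $D$, so its support would miss one of $s,t$. The support would then commute with that generator, hence miss the other, and so lie in $K$. Since $\ell(y)\ge2$, we may therefore assume that $s\eta\ne\eta$ and that $s\eta$ is one of $\gamma,y\gamma$.

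Suppose that $t\eta\ne\eta$. Then the stabilizer of $\eta$ in $W_D$ is trivial, so the other root is $t\eta$. With $p=-(\eta,\al_s)>0$ and $q=-(\eta,\al_t)>0$, we have
\[
(s\eta,t\eta)=1-2p^2-2q^2-2\kappa_{st}pq.
\]
If the support of $\eta$ misses $D$, then $p,q\ge1/2$ and $\max(p,q)\ge1/\sqrt2$. If it contains $s$, say, then $t\eta$ is a star with center $s$ and leaves $t,j,\dots$. Definition \ref{d:adm}(b) then gives $q=\kappa_{st}/2>0.8$ and $p\ge\kappa_{js}^2/2-1>0.3$. In both cases, $(s\eta,t\eta)<-1$, contrary to (R1). Thus $t\eta=\eta$, and $y\in\{st,ts,sts\}$.

If $t$ were in the support of $\eta$, then $s\eta$ would be a star with center $t$, and Definition \ref{d:adm}(b) would give $(\eta,\al_t)<0$. So the support of $\eta$ lies in $\{t\}^\perp$, and it misses the block of $s$. The root $s\eta$ is not a star: the generator $s$ would be a leaf, the other leaves would lie in $K$, and $s\eta$ would not be $K$-low. Hence $\eta=\al_r$, where $e=\{r,s\}$ is a bridge with finite label and $m_{rt}=2$. In particular, $m_{rs}\ge5$. As $s\al_r\in N(x)$, both $\al_r$ and $\al_s$ lie in $N(xs)$. This proves (1).

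Lemma \ref{l:screen} now applies to $x$, $xs$ and $xsr$. It shows that $N(x)$ contains no other elementary root $s\al_{r'}$ or $t\al_{r'}$ of the kind just found. So the choice of $s$ and $r$ is independent of $yk$.

Up to applying $*$, the product in (2) is $T_{xs}T_z^*$, where $z=btk'$, with $b\in\{x,xs\}$ and $k'=k^{\pm1}$. Let $\beta\in N(xs)\cap N(z)$ be elementary. It is not in $\Phi_{D\cup K}$, so $\beta'=tk'\beta$ lies in $N(b)$. The root $\beta'$ is elementary too, because $(tk')^{-1}$ keeps all of $N(b)$ positive.

By Lemma \ref{l:screen}, neither $\beta$ nor $\beta'$ involves $\al_t$. So $(\beta,\al_t)=0$, and the support of $\beta$ lies in $\{t\}^\perp$. It cannot lie in $e^\perp$, since $e^\perp\cap\{t\}^\perp\subset K$. Thus $\beta=\al_r$. Then $\beta'=k'\al_r$ is supported in $e$, so $k'$ fixes $\al_r$, and $k\in W_{K\cap e^\perp}$.

We have shown that $\al_r$ is the only elementary root in $N(xs)\cap N(z)$. Hence $z_e=r$, and $N(zr)$ misses $\Phi_e$. The roots supported in $e^\perp$ are fixed by $r$. So Lemma \ref{l:screen} shows that $N(zr)$ meets neither $N(xs)$ nor $N(xsr)$. By (R2), both products on the right of
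\[
T_{xs}T_z^*=(v^{L(r)}-v^{-L(r)})T_{xs}T_{zr}^*+T_{xsr}T_{zr}^*
\]
are elements of the standard basis.
\end{proof}

\section{Parabolic idempotents and two-sided cells}\label{sec:5}
We now combine Sections \ref{sec:3} and \ref{sec:4}.

\subsection{The main theorem}
Inside a block, we have no control over the lengths of distinguished involutions. We therefore use a modified length,
\[
\mu(w)=\ell(w)-\sum_{B\text{ a block}}\max\bigl(0,\ell(w_B)-\sqrt2\bigr).
\]
Call $B$ \emph{long} for $w$ if $\ell(w_B)\ge2$. If $B$ is long and $A\ne B$ is a block with $w_A\ne1$, then $A$ and $B$ commute. To see this, take $s\in A$ with $\al_s\in N(w)$, and suppose that the blocks are joined by bridges. By (R1), $N(w_B)$ contains no nonsimple root. So $w$ has two right descents in $B$. Together with $s$ they generate an infinite group, which is impossible.

It follows that $\mu$ takes values in the well-ordered set $\bZ_{\ge0}+\sqrt2\,\bZ_{\ge0}$. Also, $\mu(w)$ is an integer if and only if $w$ has no long block, and then $\mu(w)=\ell(w)$.

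\begin{theorem}\label{t:main}
Suppose that $S$ has an admissible partition, and that P1--P15 hold for $W_J$ whenever $J$ is contained in a block.
\begin{enumerate}
\item P1--P15 hold for $W$.
\item Every two-sided cell meets a standard parabolic subgroup that is a direct product of groups $W_A$, where each $A$ is a block or a bridge with finite label.
\item For every $w\in W$, there is an isometric $p\sim_Rw$ with $\mu(p)\le\mu(w)$.
\end{enumerate}
\end{theorem}

The proof is by induction on $|S|$. The partition induced on any $J\subset S$ is admissible and gives the same function $\mu$ on $W_J$. So we may assume the theorem for all proper $J$.

If $S$ is a single block, take $p\in\cD$ in (3); the elements of length at most $1$ lie in $\cD$. If $S$ is a bridge with finite label, use Lemma \ref{l:dihedral}. If $S$ is the disjoint union of two nonempty commuting unions of blocks, the theorem follows from the two factors. Indeed, the structure constants multiply, while $\ba$ and $\mu$ add.

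We exclude these three cases from now on. Then $A\cup A^\perp\ne S$ for every block $A$ and every bridge $A$ with finite label.

\subsection{The induction}
Fix $n$ and assume $(\mathrm H_n)$. We prove the following statement by induction on $\mu(w)$.

\begin{enumerate}
\item[$(*)$] Every $w\in Y$ is fixed by a parabolic idempotent $t_p\circ t_p^*$, where $p\in Y$, $\mu(p)\le\mu(w)$, and $t_p^*\circ t_p=\ep_{d'}$ for a distinguished involution $d'$ of a proper $W_J$ of the form $W_A\times W_{A^\perp}$, with $A$ a block or a bridge with finite label.
\end{enumerate}

For $w=1$, take $p=1$. Let $w\ne1$, and call $y\in W$ \emph{earlier} if $\mu(y)<\mu(w)$. Call $w$ \emph{new} if it is not fixed by any of the idempotents that $(*)$ provides for the earlier elements of $Y$. We may assume that $w$ is new.

Choose a block or bridge $A$ according to the first of the following cases that applies.
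\begin{enumerate}
\item[(I)] The element $w$ has a long block. Let $A$ be such a block.
\item[(II)] There is a bridge $D$ with finite label and $\ell(w_D)\ge3$. Let $A=D$.
\item[(III)] Otherwise, let $A$ be a block with $\ell(w_A)=1$.
\end{enumerate}
Put $K=A^\perp$ and $J=A\cup K$. Write $w=xu$, with $x\in W^J$ and $u=u_Au_K\in W_J$. By (\ref{e:suffix}), we have $\ba_J(u)\le n$. In cases (II) and (III), every element shorter than $w$ is earlier.

\begin{proposition}\label{p:estimate}
If $w$ is new, then $\ba_J(u)=n$. In case (II), the element $u_D$ is extremal. If $u$ is isometric in $W_J$, then $t_w\circ t_w^*=\pm t_z$ for some $z$.
\end{proposition}

\begin{proof}
Put $\xi=t_w^*$ and $q=t_w\circ t_w^*$. For $h\in H$, define
\[
\om(h)=[\xi h,\xi],\qquad \om_x(h)=\om(T_xhT_x^*).
\]
Then $\om(T_yT_{y'}^*)=[\xi T_y,\xi T_{y'}]$. Since $w$ is new, Lemmas \ref{l:adjoint} and \ref{l:unit} show that $\xi\circ c_y=0$ for every earlier $y$. Using (\ref{e:orth}), we obtain three facts.
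\begin{enumerate}
\item[(i)] $\deg\om(T_y)\le n$, and the coefficient of $v^n$ is $\<c_y,q\>$.
\item[(ii)] $\deg\om(T_yT_{y'}^*)\le2n$, with strict inequality if $y$ or $y'$ is earlier.
\item[(iii)] The coefficient of $v^{2n}$ in $\om(T_wT_w^*)$ is $\<t_w^*\circ t_w,t_w^*\circ t_w\>=\<q,q\>>0$.
\end{enumerate}
Call $h\in H_J$ \emph{negligible} if $\deg\om_x(h)<2n$. By (ii) and Lemma \ref{l:leading}(2), $h$ is negligible whenever $h\equiv0$.

In each case, we shall show that $T_uT_u^*$ is the sum of a negligible element and an element $h_0=\sum_yb_yT_y$ with these properties:
\begin{equation}\label{e:goal}
\begin{gathered}
b_y=0\text{ unless $y$ is straight for $x$},\qquad \deg b_y\le\ba_J(u),\\
\text{the coefficient of $v^{\ba_J(u)}$ in $b_y$ is $0$ or $\pm\gamma_{u,u^{-1},y^{-1}}$},
\end{gathered}
\end{equation}
where $\gamma$ is computed in $W_J$. This is enough. Indeed, (i) gives $\deg\om_x(h_0)\le n+\ba_J(u)$, so $\ba_J(u)=n$ by (iii). If $t_ut_{u^{-1}}=\ep_d$, then comparing the coefficients of $v^{2n}$ gives $\<q,q\>=\pm\<c_z,q\>$, with $z=xdx^{-1}$. Since $q$ is a nonzero integer vector, this forces $q=\pm t_z$.

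\smallskip

\emph{Cases (I) and (III).} Proposition \ref{p:block} shows that the elements that are not straight lie in a finite union of parabolic subgroups $W_{K_i}$. In case (I), take the sets $K_i=\{t\}\cup K$, for $t\in A$. In case (III), take $K$ and the sets $\{t\}\cup D^\perp$, where $D=\{s,t\}$ is a bridge with finite label, $t\in A$ and $\ell(x_D)\ge2$. Then
\[
h_0=\prod_i(1-E_{K_i})\,g_u
\]
satisfies (\ref{e:goal}). The difference $g_u-h_0$ is a signed sum of elements $E_{K'}(g_u)$, where $K'$ is an intersection of one or more of the $K_i$. By Lemma \ref{l:leading}(3) and (ii), it suffices to check that $x\lambda$ is earlier, for $\lambda={}_{K'}u$.

In case (I), $\lambda$ is $u_K$ or $tu_K$. The long blocks of $w$ other than $A$ lie in $K$, and $x\lambda$ has the same components in them as $w$. So $\mu(x\lambda)\le\mu(w)-\sqrt2+1$.

In case (III), $x\lambda$ is shorter than $w$ unless $u\in W_{K'}$. That would mean that $u=tu_K$, with $u_K\in W_{D^\perp}$ and $\ell(x_D)\ge2$. Then $\ell(w_D)\ge3$, which is excluded in case (III).

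\smallskip

\emph{Case (II).} Suppose that $u_D$ is not extremal. By Lemma \ref{l:dihedral}(1), its right cell contains a shorter isometric element $u_D'$. Put $u'=u'_Du_K$. Then $t_ut_{u^{-1}}$ is a right multiple of $t_{u'}$ in the asymptotic ring of $W_J$. By Lemma \ref{l:leading}(1), $T_uT_u^*$ is congruent to an integral combination of products $T_{u'}T_y$. These are negligible, because $xu'$ is earlier. This contradicts (iii). So $u_D$ is extremal. Let $\chi$ be its character.

If Proposition \ref{p:bridge} applies to $x$, adopt its notation and put $K'=K\cap e^\perp$. Otherwise, put $K'=K$. Let $\lambda={}_{K'}(u_K)$, so that $\ba_K(\lambda)\le\ba_K(u_K)$ by P4. Define
\[
g=\begin{cases}
g_{u_K}-E_{K'}(g_{u_K})+g_\lambda&\text{if }\ba_K(\lambda)<\ba_K(u_K),\\
g_{u_K}&\text{otherwise.}
\end{cases}
\]
By Lemma \ref{l:leading}(3), we have $g\equiv g_{u_K}$. The purpose of the correction is that the coefficients of the $T_k$ with $k\in W_{K'}$ now have degree at most $\ba_K(\lambda)$. By Lemma \ref{l:dihedral}(2),
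\begin{equation}\label{e:expand}
\pm T_uT_u^*\equiv\sum_{y\in W_D}\chi(T_y)\,T_y\,g.
\end{equation}
We discard two kinds of terms from this sum.

First, the summand for $y=1$ is negligible, since $xu_K$ is earlier. So is the summand for $y=y_1jy_2$, where $\{i,j\}=D$ and $y_1,y_2\in\{1,i\}$, provided that $\deg\chi(T_y)\le L(j)$. This follows from (ii), from $g\equiv T_{u_K}T_{u_K}^*$, and from
\[
(v^{L(j)}-v^{-L(j)})T_y=T_{y_1j}T_{y_2j}^*-T_{y_1}T_{y_2}^*,
\]
because the elements $xy_1ju_K$ and $xy_1u_K$ are shorter than $w$. This disposes of all $y$ with $\ell(y)\le1$. If $\chi(T_s)=-v^{-L(s)}$, it also disposes of $st$, $ts$ and $sts$.

By Proposition \ref{p:bridge}, terms that are not straight can remain only if $\chi(T_s)=v^{L(s)}$. They are multiples of $T_{yk}$, with $y\in\{st,ts,sts\}$ and $k\in W_{K'}$. By (i) and Proposition \ref{p:bridge}(2), they are negligible as soon as
\begin{equation}\label{e:gain}
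\deg\chi(T_y)+\ba_K(\lambda)+L(r)<n.
\end{equation}
Here $s$ is a left descent of $u_D$, so $xs\lambda$ is a proper prefix of $w$. We cannot have $\ba(xs\lambda)>n$, because $I$ is an ideal. We cannot have $\ba(xs\lambda)=n$, because the idempotent fixing this earlier element would fix $w$, by Lemma \ref{l:unit}. So $\ba(xs\lambda)<n$.

The component of $xs\lambda$ in $W_e\times W_{K'}$ is the product of $\lambda$ and the longest element of $W_e$. Hence (\ref{e:suffix}) gives
\begin{equation}\label{e:prefix}
2L(r)+2L(s)+\ba_K(\lambda)<n.
\end{equation}
If $\chi(T_t)=-v^{-L(t)}$, then $\deg\chi(T_y)\le2L(s)$, and (\ref{e:gain}) follows. Otherwise, $u_D$ is the longest element of $W_D$, and
\[
2L(s)+2L(t)+\ba_K(\lambda)\le\ba_J(u)\le n.
\]
Averaging this with (\ref{e:prefix}) gives $2L(s)+L(t)+L(r)+\ba_K(\lambda)<n$, and (\ref{e:gain}) follows again.

The terms left in (\ref{e:expand}) are straight. Their sum satisfies (\ref{e:goal}), since $\deg\chi(T_y)<\ba_D(u_D)$ for $y\ne u_D$.
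\end{proof}

\subsection{End of the proof}
Let $w=xu$ be new, so that $\ba_J(u)=n$.

Suppose first that $u$ is isometric. Let $d'\sim_Lu$ be the distinguished involution in $W_J$. Then $t_w\circ\ep_{d'}=t_w$ by Proposition \ref{p:ideal}(4), so $\<t_w^*\circ t_w,\ep_{d'}\>=1$. By Proposition \ref{p:estimate} and Lemma \ref{l:adjoint}(1), the vector $t_w^*\circ t_w$ has norm $1$. It therefore equals $\ep_{d'}$. Consequently, $t_w\circ t_w^*=\pm t_z$ is an idempotent in $\fp$ that fixes $w$. This is $(*)$, with $p=w$.

In general, apply part (3) of the theorem to $W_A$ and $W_K$. We obtain an isometric element $u'=u'_Au'_K\sim_Ru$, with $\mu(u'_A)\le\mu(u_A)$ and $\mu(u'_K)\le\mu(u_K)$. Put $w'=xu'$. By Proposition \ref{p:ideal}(4), we have $t_w\in c_{w'}\circ\cJ$. So $w'\in Y$, and every parabolic idempotent fixing $w'$ fixes $w$. All long blocks of $w$ are contained in $J$, so
\[
\mu(w')\le\ell(x)+\mu(u'_A)+\mu(u'_K)\le\ell(x)+\mu(u_A)+\mu(u_K)=\mu(w).
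\]
Since $w$ is new, equality holds throughout, and $w'$ is new as well. It suffices to prove $(*)$ for $w'$.

In case (I), we have $\mu(u'_A)=\sqrt2$, so $A$ is long for $w'$. In case (II), $\mu(w')$ is an integer and $u'_D=u_D$, so $w'$ is in case (II) with the same bridge. In both cases, the isometric case applies to $w'$. This proves $(*)$ for all elements in cases (I) and (II) with the given value of $\mu$.

In case (III), $w'$ has no long block and $\ell(u'_A)=1$. So either $w'$ is in case (II), which has just been settled, or it is in case (III) with the same block $A$, and the isometric case applies. This proves $(*)$.

Part (1) of Theorem \ref{t:main} now follows from Theorem \ref{t:criterion}. By P8, the elements in $(*)$ satisfy $w\sim_Rp\sim_Ld'$. This gives (3). It also shows that the two-sided cell of $w$ meets some $W_A\times W_{A^\perp}$, and (2) follows by induction applied to $W_{A^\perp}$. \qed

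\begin{proof}[Proof of Corollary \ref{c:intro}]
If $L(s)\ne L(t)$, then $m_{st}$ is even or infinite. By assumption, it is therefore at least $6$. So the level sets of $L$ form an admissible partition, and the parameters are equal on each block.
\end{proof}

\begin{remark}\label{r:limits}
Theorem \ref{t:criterion} uses no property of the Coxeter graph. Its hypothesis fails for finite $W$, since the cell of the longest element meets no proper parabolic subgroup. We do not know whether it holds for every infinite irreducible Coxeter group. If it does, then P1--P15 reduce to finite Coxeter groups. For graphs without an admissible partition, the missing ingredient is a substitute for Propositions \ref{p:block} and \ref{p:bridge}. These can fail when a bridge is part of a subdiagram of type $\widetilde C_2$, or when a generator is joined to only part of another block.
\end{remark}

\end{document}
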